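\documentclass[12pt,a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,left=28mm,right=28mm,top=30mm,bottom=30mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\del}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
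\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf Effective Maxwell equations for general resonators and wires:
uniform bounds and sharp error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the scattering of time harmonic electromagnetic waves by a
meta-material with period $\eta$. The permittivity in the cell is an
$\eta$-dependent function, restricted only by a loss condition and two
integral bounds. This admits resonators of arbitrary shape, together with
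wires that may be curved, cross each other, or touch the resonators. We prove
an energy bound that is uniform in this class. For a smooth scatterer, a local
effective Maxwell system describes the fields up to an error $\delta^{1/2}$ in
the energy norm and $\delta$ in the far field, where the length $\delta$ is
given by a weighted Poincar\'e inequality. For the negative index material of
Lamacz and Schweizer, with wires of any relative radius $r\to0$, we find
$\delta\sim\eta|\log r|^{1/2}$. When this material fills a ball, the rate
$\delta^{1/2}$ is attained, and the negative index law holds if and only if
$\eta^2|\log r|\to0$. For the original radius $r\sim\eta$, the fields
generically approach their limit only at the rate $1/|\log\eta|$.
\end{abstract}

\section{Introduction}

The standard design of a negative index meta-material has two components.
Small resonators produce a negative permeability, and long thin wires produce
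a negative permittivity. We ask when such a medium obeys a local effective law,
and how accurate that law is.

Let $k=\omega\sqrt{\eps_0\mu_0}>0$ be the wave number. After a rescaling of the
magnetic field, the time harmonic Maxwell system for $U^\eta=(E^\eta,H^\eta)$ is
\begin{equation}\label{eq:Max}
 \curl E^\eta=ikH^\eta\,,\qquad \curl H^\eta=-ik\,\eps_\eta E^\eta\,.
\end{equation}
Inside the scatterer, the relative permittivity $\eps_\eta$ has the small period
$\eta$.

Lamacz and Schweizer \cite{LS} homogenized \eqref{eq:Max} for a cell with one
dielectric resonator and three straight wires. The four objects are disjoint,
the wires have the relative radius $\alpha\eta$, and all permittivities in the
inclusions are of order $\eta^{-2}$. Their theorem assumes that the solutions
have bounded energy. It states that every weak limit solves a Maxwell system
whose two coefficients can have negative real parts.

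We extend this theorem in three ways. The energy bound is proved instead of
assumed. The special geometry is replaced by integral conditions on the
permittivity. Weak convergence is replaced by an error estimate in the energy
norm. For the material of \cite{LS}, we show that the error estimate and the
resulting range of wire radii cannot be improved.

\subsection{Literature}

Media with two negative coefficients were discussed by Veselago \cite{Ves}, and
thin wires were proposed as a source of negative permittivity in \cite{PHSY}.
Bouchitt\'e and Felbacq \cite{BF} treated parallel wires of finite length with
$\eta^2|\log r|$ of order one. They found a non-local law, in which the current
solves an equation along the wires. A corresponding interface law was recently
derived by Schweizer and Wiedemann \cite{SW}. Neither work includes resonators.

Artificial magnetism was derived for split rings in \cite{KS,BS,LS13} and for
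dielectric resonators in \cite{BBF}. Inclusions with handles are studied in
\cite{CR}, and perfect conductors of general topology in \cite{SU}. Double
negative behavior of two-dimensional crystals is analyzed in \cite{CL}. For
separated resonators, \cite{BS,BBF} solve the scattering problem, and \cite{BBF}
proves strong two-scale convergence. For resonators combined with wires, the
scattering problem is left open in \cite{LS}, as is the case of intersecting
inclusions. We do not know of an earlier error estimate for this combination.

Several of our tools have known sources. Briane \cite{Bri} identified a weighted
Poincar\'e constant as the barrier for non-local effects in scalar conduction
problems. Our length $\delta$ is modelled on his condition. The use of line
averages for $E$ and $H$ and of flux averages for $D$ and $B$ goes back to Pendry
and Smith, see \cite{SP}. It was developed in \cite{KS,BBF} and was combined with
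Whitney forms in \cite{Tsu}. Smoothing and boundary cut-offs are standard in
quantitative homogenization \cite{ZP}.

As in \cite{BF,BS,BBF}, we obtain the a priori bound by contradiction. Those
proofs use the uniqueness for the limit system. In our class of media no limit
system is available in general. We use instead a div-curl argument in the
spirit of Murat and Tartar, together with the translation invariance of the
lattice.

\subsection{Geometry}

\paragraph{Microscopic geometry.}
Let $Y=[0,1)^3$. We fix $d\in(0,1/2)$, call $K:=[d,1-d]^3$ the core of the cell,
and set $Y^*:=Y\setminus K$. The medium is given by a periodic function
$a\in L^\infty(Y;\C)$, which may depend on $\eta$ in any way. With a fixed
$M\ge1$ we assume:
\begin{itemize}
\item[(A1)] $a=a_0+a_1$, where $a_0$ is real, $M^{-1}\le a_0\le M$, and
 $|a_1|\le M\Im a_1$.
\item[(A2)] $\eta^2\int_Y|a|\,|q|^2\le M\|q\|^2_{H^1(Y)}$ for all $q\in H^1(Y)$.
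\item[(A3)] $\int_{Y^*}|a|\le M$.
\end{itemize}
Thus the material of high contrast is lossy, but the host need not be. The
resonators, for which $\int|a|$ is of order $\eta^{-2}$, lie in the core. We
define $\delta\ge\eta$ as the smallest number such that
\begin{equation}\label{eq:delta}
 \eta^2\int_{Y^*}|a|\,|q|^2\le\delta^2\int_Y\left\{|a|\,|\nabla q|^2+|q|^2\right\}
 \qquad\text{for all }q\in H^1(Y)\,.
\end{equation}
By (A1) and (A2), $\delta$ is bounded in terms of $M$ for $\eta\le1$.

\paragraph{Macroscopic geometry.}
The scatterer $R\subset\R^3$ is a bounded Lipschitz domain with connected
exterior, and $\Omega\supset\bar R$ is bounded and open. Let $R_\eta$ be the union
of those cells $Y_m:=\eta(m+Y)$, $m\in\Z^3$, that lie in $R$. We set
$\eps_\eta(x)=a(x/\eta)$ in $R_\eta$ and $\eps_\eta=1$ elsewhere.

An incident field $U^\inc\in L^2(\Omega;\C^6)$ is a solution of the vacuum
equations in $\Omega$. The scattering problem asks for a solution $U^\eta$ of
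\eqref{eq:Max} in $\Omega$ such that $U^\eta-U^\inc$ extends to an outgoing vacuum
solution in $\R^3\setminus\bar R$. Outgoing refers to the Silver--M\"uller
condition. The electric far field of $U^\eta-U^\inc$ is denoted by $E^\eta_\infty$.

\paragraph{The wire medium.}
Our main example is the material of \cite{LS} with an arbitrary wire radius. Let
$\Sigma\subset\subset(0,1)^3$ be a Lipschitz domain such that $\Sigma$ and
$(0,1)^3\setminus\bar\Sigma$ are connected and simply connected. We choose $d$ with
$\bar\Sigma\subset K$. For $j=1,2,3$, let $\Gamma^j$ be a line in direction $e_j$
through the open cell. The lines are disjoint and do not meet $\bar\Sigma$. Let
$\Gamma^j_r$ be the cylinder of radius $r=r_\eta\to0$ around $\Gamma^j$. With fixed
numbers $\eps_b,\kappa$ of positive imaginary part, we set
\begin{equation}\label{eq:wiremed}
 a=\frac{\eps_b}{\eta^2}\ \text{ in }\Sigma\,,\qquad
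 a=\frac{\kappa}{\pi r^2}\ \text{ in }\bigcup_j\Gamma^j_r\,,\qquad
 a=1\ \text{ elsewhere.}
\end{equation}
We write $\ell:=|\log r|$. The setting of \cite{LS} is $r=\alpha\eta$,
$\kappa=\pi\alpha^2\eps_w$.

\subsection{Main results}

\paragraph{Effective equations.}
The cell problem \eqref{eq:cell} assigns to each vector in $\C^6$ a pair of
periodic fields. We write this linear map as a pair of $3\times6$ matrices
$(\be(y),\bh(y))$. The effective material matrix
$\cM_\eta\in\C^{6\times6}$ consists of the cell averages of $a\be$ and $\bh$. It may
contain magneto-electric blocks. The effective system for $U=(E,H)$ is
\begin{equation}\label{eq:eff}
 \curl E=ikB\,,\qquad\curl H=-ikD\,,\qquad(D,B)=\hat\cM\,(E,H)\,,
\end{equation}
with $\hat\cM=\cM_\eta$ in $R$ and $\hat\cM=I$ outside. Again, $U-U^\inc$ must be
outgoing, and we call its far field $E_\infty$. With the mean value $U_m$ of $U$
over $Y_m$ we define
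\[
 (E^\app,H^\app)(x):=\big(\be(x/\eta)U_m,\ \bh(x/\eta)U_m\big)\quad
 \text{for }x\in Y_m\subset R\,,
\]
and $(E^\app,H^\app):=U$ in $\Omega\setminus R_\eta$.

\begin{theorem}\label{thm:main}
There exist $\eta_0,C>0$ and $\gamma\in(0,1/2]$, depending only on
$k,R,\Omega,d,M$, with the following property. Let $\eta\le\eta_0$, let $a$ satisfy
{\rm(A1)--(A3)}, and let $\|U^\inc\|_{L^2(\Omega)}\le1$. Then the scattering
problems for \eqref{eq:Max} and \eqref{eq:eff} have unique solutions, and
\begin{align}
 &\int_\Omega|H^\eta|^2+|\eps_\eta|\,|E^\eta|^2\le C\,,\label{eq:bound}\\
 &\Big(\int_\Omega|H^\eta-H^\app|^2+|\eps_\eta|\,|E^\eta-E^\app|^2\Big)^{1/2}
 \le C\delta^\gamma\,.\label{eq:error}
\end{align}
If $\del R$ is smooth, then $\gamma=1/2$, and
\begin{equation}\label{eq:far}
 \sup_{S^2}|E^\eta_\infty-E_\infty|\le C\delta\,.
\end{equation}
\end{theorem}

The other two theorems concern the wire medium. Its limit coefficients are
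$\cM_0:=\diag(A+\kappa I,\mu)$, where $A$ and $\mu$ are the tensors
$A^{\rm eff}$ and $\mu^{\rm eff}$ of \cite{LS}. We recall them in Section
\ref{ssec:expansion}, where we also define a real symmetric matrix $Q\ge0$. Let
$\hat A$ and $\hat\mu$ be the extensions of $A$ and $\mu$ by $I$ outside $R$. We fix
an incident field that does not vanish identically in $R$, and we denote by
$U^0=(E^0,H^0)$ the solution of \eqref{eq:eff} with $\cM_0$ in place of $\cM_\eta$.

\begin{theorem}\label{thm:wires}
Let $a$ be given by \eqref{eq:wiremed} with $\eta^2\ell\to0$. Then Theorem
\ref{thm:main} applies with $c\,\eta\ell^{1/2}\le\delta\le C\eta\ell^{1/2}$, and
\begin{equation}\label{eq:expansion}
 \cM_\eta=\diag\Big(A+\kappa I+\frac{2\pi}{\ell}\,Q\,,\ \mu\Big)+O(\ell^{-2}+\delta)\,.
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(i)] $(E^\eta,H^\eta)\rightharpoonup(E^0,\hat\mu H^0)$ weakly in
 $L^2(\Omega)$.
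\item[\rm(ii)] If $\ell\delta^\gamma\to0$, in particular for $r=\alpha\eta$, then
 $\ell\,(E^\eta-E^0)$ converges in the sense of distributions to a field $E^1$. For
 almost every position of the three lines, $Q$ is positive definite and
 $E^1\neq0$.
\item[\rm(iii)] If $R$ is a ball, the left hand side of \eqref{eq:error} is at
 least $c\,\delta^{1/2}$ for small $\eta$, with some $c>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:critical}
Let $a$ be given by \eqref{eq:wiremed} with $\eta^2\ell/(2\pi)\to L\in(0,\infty]$.
If $L<\infty$, then \eqref{eq:bound} holds and
$(E^\eta,H^\eta)\rightharpoonup(E,\hat\mu H)$ in $L^2(\Omega)$. Here $(E,H,P)$ is the
unique solution of the scattering problem for
\begin{align}
 &\curl E=ik\hat\mu H\,,\qquad\curl H=-ik(\hat AE+P)\,,\label{eq:crit1}\\
 &(\kappa^{-1}-k^2L)P_j-L\,\del_j^2P_j=E_j\quad\text{in }R\,,\quad j=1,2,3,
 \label{eq:crit2}
\end{align}
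with $P_j,\del_jP_j\in L^2(\R^3)$ and $P=0$ outside $R$. If $L=\infty$, every weak
limit of a sequence with \eqref{eq:bound} solves \eqref{eq:crit1} with $P=0$.

If $R$ is a ball, none of these limits coincides with $(E^0,\hat\mu H^0)$.
\end{theorem}

\medskip{\em 1. Comments on boundary conditions.} Every solution of
\eqref{eq:Max} in $\Omega$ solves a scattering problem. Its incident field is
obtained by subtracting the outgoing field generated by the polarization
$(\eps_\eta-1)E^\eta$. By the Stratton--Chu formula, this incident field is bounded
on compact subsets of $\Omega$ in terms of $\|U^\eta\|_{L^2(\Omega)}$. Hence Theorem
\ref{thm:main} applies, on subdomains, to every $L^2$-bounded sequence of
solutions. Together with \eqref{eq:expansion}, it contains the theorem of
\cite{LS} for our scatterers $R$.

\smallskip{\em 2. Comments on the admissible media.} Condition (A2) holds for
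every resonator with $|a|\le C\eta^{-2}$, regardless of topology and of thin
slits. By the trace inequality, it also holds for flat rings of relative
thickness $\eta$ with $|a|\le C\eta^{-3}$.

To these resonators one may add wires with $|a|\le Cr^{-2}$ in the
$r$-neighborhood of finitely many fixed, regular $C^1$ arcs. Straightening the
arcs and using \eqref{eq:log} below, one obtains (A2), (A3) and
$\delta\le C\eta\ell^{1/2}$, as long as $\eta^2\ell$ is bounded. Intersections play no
role in this estimate. For sheets with $|a|\le Cr^{-1}$ in the $r$-neighborhood of
a fixed smooth surface, the trace inequality gives $\delta\le C\eta$.

\smallskip{\em 3. Wires that pierce the resonator.} Suppose that, in contrast to
our standing assumption for \eqref{eq:wiremed}, each line passes through $\Sigma$,
and that $\eta^2\ell$ is bounded. Then $|a|\ge c\ell$ in $\Sigma$. We apply
\eqref{eq:log} in a piece of the wire inside $\Sigma$, and the one-dimensional
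Poincar\'e inequality along the wire. This yields $\delta\le C\eta$. The effective
law is therefore local even at the critical radius. That attached structures can
suppress spatial dispersion was proposed in \cite{DP}.

\medskip{\bf Interpretation of the results.} The bound \eqref{eq:bound} does not
require $\delta$ to be small, so it also covers media with non-local limits. In
the wire medium, $\delta$ is the distance over which the current falls to zero at
the end of a wire. This boundary layer causes the error $\delta^{1/2}$.

By Theorems \ref{thm:wires} and \ref{thm:critical}, the negative index law of
\cite{LS} holds for all radii with $\eta^2|\log r|\to0$ and, in a ball, for no others.
At the threshold it turns into the law \eqref{eq:crit2} of \cite{BF}, now coupled to
the magnetic resonance. For $r=\alpha\eta$, the limit coefficients are generically
accurate only to order $1/|\log\eta|$. With $\cM_\eta$ in their place, the far field
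of a smooth scatterer is accurate to order $\eta|\log\eta|^{1/2}$.

\medskip{\bf Notation.} The dot product is bilinear, and $\wedge$ is the cross
product. For a periodic function $F$ we write $\av F:=\int_YF$ and
$[F](x):=F(x/\eta)$. The symbol $\sharp$ marks spaces of periodic functions. We use
\begin{gather*}
 \|u\|^2_{\eps,V}:=\int_V|\eps_\eta|\,|u|^2\,,\qquad
 \|u\|^2_{\eta,V}:=\|u\|^2_{\eps,V}+\|\curl u\|^2_{L^2(V)}\,,\\
 \fa(u,v):=\int\curl u\cdot\curl v-k^2\eps_\eta\,u\cdot v\,,
\end{gather*}
and omit $V=\R^3$. The norm $\|\cdot\|_*$ is dual to $\|\cdot\|_\eta$ on fields with
compact support. We fix concentric balls with
$\Omega\subset\subset\cB_0\subset\subset\cB$. Constants $c,C>0$ never depend on
$\eta$. In Sections \ref{sec:cell}--\ref{sec:macro} they do not depend on $a$.

\section{Geometric averages and cell problems}\label{sec:cell}

We use throughout the following consequences of (A1), which also hold for
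$\eps_\eta$:
\begin{equation}\label{eq:sector}
 \Im a\ge0\,,\qquad c\le|a|\le a_0+|a_1|\le\Re a+2M\Im a\,.
\end{equation}

\subsection{Geometric averaging}

We fix $\sigma\in C^\infty_c((-d,d))$ with $\sigma\ge0$ and $\int\sigma=1$. With
$\sigma_\sharp:=\sum_{n\in\Z}\sigma(\cdot-n)$ we define the periodic matrices
\[
 \sG(y):=\diag\big(\sigma_\sharp(y_1),\sigma_\sharp(y_2),\sigma_\sharp(y_3)\big)\,,
 \qquad\sT:=\operatorname{cof}\sG\,.
\]
Both vanish on $K$. For $\xi,\xi'\in\C^3$ they satisfy
\begin{equation}\label{eq:GT}
 \begin{gathered}
 \curl(\sG\xi)=0\,,\qquad\div(\sT\xi)=0\,,\qquad
 \sG\xi\wedge\sG\xi'=\sT(\xi\wedge\xi')\,,\\
 \av\sG=\av\sT=\av{\sG\sT}=I\,.
 \end{gathered}
\end{equation}
The vector $\av{\sT u}$ is an average of integrals of $u$ over lines close to the
edges of the cell. It is our substitute for the circulation vector of \cite{BBF}.
If $u$ is curl-free, then $\av{\sT u}=\av u$.

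\subsection{Cell-problem for $(\be,\bh)$}

Given $U=(E,H)\in\C^6$, we seek periodic $L^2$-fields $\be,\bh$ and vectors
$D,B\in\C^3$ with
\begin{equation}\label{eq:cell}
 \begin{aligned}
 \curl\be&=ik\eta\,(\bh-\sT B)\,,&\av{\sT\be}&=E\,,\\
 \curl\bh&=-ik\eta\,(a\be-\sT D)\,,\qquad&\av{\sT\bh}&=H\,.
 \end{aligned}
\end{equation}
Averaging gives $B=\av\bh$ and $D=\av{a\be}$. We set $\cM_\eta U:=(D,B)$.

Let $\cX$ be the space of periodic pairs $\bu=(\be,\bh)$ with
$\curl\be=ik\eta(\bh-\sT\av\bh)$, and let $\cX_E$ consist of those with
$\av{\sT\be}=E$. We use
\[
 \|\bu\|^2:=\int_Y|a|\,|\be|^2+|\bh|^2\,,\qquad
 b(\bu,\bu'):=\int_Ya\,\be\cdot\be'+\bh\cdot\bh'\,.
\]
For $\bu\in\cX_E$, the field $\bh-\sT\av\bh$ is divergence-free with mean zero. It
therefore equals $\curl v$ for a unique $v\in H^1_\sharp$ with $\div v=0$ and
$\av{\sT v}=0$. The field $\be-\sG E-ik\eta v$ is then curl-free with mean zero.
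Using (A2) and (A3) we obtain $\phi\in H^1_\sharp$ with $\av\phi=0$ and
\begin{equation}\label{eq:rep}
 \be=\sG E+\nabla\phi+ik\eta v\,,\qquad
 \|v\|_{H^1}^2+\int_Y|a|\left(\eta^2|v|^2+|\nabla\phi|^2\right)\le C\|\bu\|^2\,.
\end{equation}

For a constant $C_0\ge1$, let $\mathfrak M$ be the compact set of matrices
$\cM\in\C^{6\times6}$ with $|\cM|\le C_0$ such that, for all $U\in\C^6$,
\begin{equation}\label{eq:class}
 \Im(\cM U\cdot\bar U)\ge0\,,\qquad
 \Re(\cM U\cdot\bar U)+C_0\Im(\cM U\cdot\bar U)\ge|U|^2/C_0\,.
\end{equation}

\begin{lemma}[Cell-problem]\label{lem:cell}
For small $\eta$, the form $b$ satisfies an inf-sup condition on $\cX_0$ with a
uniform constant. Problem \eqref{eq:cell} has a unique solution. It satisfies
$\|\bu\|\le C|U|$ and
\begin{equation}\label{eq:var}
 b(\bu,\bu')=D\cdot E'+H\cdot\av{\bh'}\qquad\text{for all }E'\in\C^3,\
 \bu'\in\cX_{E'}\,.
\end{equation}
For a suitable uniform $C_0$ there holds $\cM_\eta\in\mathfrak M$.
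\end{lemma}

\begin{proof}
Let $\bu\in\cX_E$. The pairs $\bu^1:=(\bar\be,-\bar\bh)$ and
$\bu^2:=(\sG\bar E+\nabla\bar\phi,0)$ belong to $\cX_{\bar E}$ and have norms at most
$C\|\bu\|$. With $\mathcal R:=-ik\eta\int_Ya\,\be\cdot\bar v$ we have
\[
 b(\bu,\bu^1)=\int_Ya|\be|^2-|\bh|^2\,,\qquad
 b(\bu,\bu^2)=\int_Ya|\be|^2-\mathcal R\,.
\]
In particular, $\mathcal A:=\Im b(\bu,\bu^1)=\int_Y\Im a\,|\be|^2\ge0$. Splitting
$a=a_0+a_1$ and using \eqref{eq:rep}, we find
$|\mathcal R|\le C\eta\|\bu\|^2+C\mathcal A^{1/2}\|\bu\|$. By \eqref{eq:sector},
\[
 \|\bu\|^2\le\Re b(\bu,2\bu^2-\bu^1)+2M\mathcal A+2|\mathcal R|\,.
\]
For small $\eta$ this implies
\begin{equation}\label{eq:infsup}
 \tfrac12\|\bu\|^2\le\Re b(\bu,2\bu^2-\bu^1)+C\Im b(\bu,\bu^1)\,.
\end{equation}
For $E=0$, this is the inf-sup condition.

The elements of $\cX$ are exactly the pairs $(ik\eta w,\curl w+\sT B')$ with
$w\in H_\sharp(\curl)$ and $B'\in\C^3$. Hence \eqref{eq:cell} is equivalent to
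$\bu\in\cX_E$ and \eqref{eq:var}. We first solve \eqref{eq:var} for $E'=0$, with
$\bu\in(\sG E,0)+\cX_0$. Since $b$ is symmetric, the inf-sup condition provides a
unique solution, and $\|\bu\|\le C|U|$. The test pairs $(\sG E',0)$ then determine
$D=\av{\sG a\be}$, and (A3) gives $|D|\le C\|\bu\|$.

Finally, \eqref{eq:var} yields $b(\bu,\bu^2)=D\cdot\bar E$ and
$b(\bu,\bu^1)=D\cdot\bar E-H\cdot\bar B$. Thus $\Im(\cM_\eta U\cdot\bar U)=\mathcal A$,
and \eqref{eq:infsup} together with $|U|\le C\|\bu\|$ implies \eqref{eq:class}.
\end{proof}

For the solution of \eqref{eq:cell} we set $\bh^\circ:=\bh-\sG H$ and
$\bd^\circ:=a\be-\sT D$. The above relations and \eqref{eq:delta} give
\begin{gather}
 \curl\bh^\circ=-ik\eta\,\bd^\circ\,,\qquad\av{\sT\bh^\circ}=0\,,\qquad
 \av{\sG\bd^\circ}=0\,,\label{eq:means}\\
 \int_Y|\bh^\circ|^2+\frac{|\bd^\circ|^2}{|a|}\le C|U|^2\,,\qquad
 \eta^2\int_{Y^*}|a|\,|\phi|^2\le C\delta^2|U|^2\,.\label{eq:cellbounds}
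\end{gather}

\section{The a priori estimate}\label{sec:apriori}

\subsection{The $\eta$-dependent test-functions avoiding the cores}

Let $z(t):=\int_{t-1}^t\sigma$ and $\zeta_m(x):=\prod_jz(x_j/\eta-m_j)$. These
functions form a partition of unity. The function $\zeta_m$ equals $1$ on the core
of $Y_m$. It is supported in $\hat Y_m$, the union of $Y_m$ and its $26$ neighbors.
Summation by parts shows, for any family $(\lambda_m)$,
\begin{equation}\label{eq:whitney}
 \begin{gathered}
 \del_j\sum_m\lambda_m\zeta_m=\sum_m\frac{\lambda_m-\lambda_{m-e_j}}\eta\,\omega^j_m\,,\\
 \omega^j_m(x):=\sigma(x_j/\eta-m_j)\prod_{i\ne j}z(x_i/\eta-m_i)\,.
 \end{gathered}
\end{equation}
The function $\omega^j_m$ is supported in $\hat Y_m$ and vanishes on all cores. For
periodic $F$,
\begin{equation}\label{eq:omega}
 \int\omega^j_m\,[F]=\eta^3\int_Y\sigma_\sharp(y_j)F(y)\,dy\,.
\end{equation}
The map $X:=\sum_m\eta m\,\zeta_m$ collapses each core to a point. Its Jacobian is
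$[\sG]$, and $|X(x)-x|\le3\eta$.

Scaling (A2) gives, in every cell,
\begin{equation}\label{eq:A2s}
 \|f\|^2_{\eps,Y_m}\le C\int_{Y_m}\eta^{-2}|f|^2+|\nabla f|^2\,.
\end{equation}
We apply this to $f$ minus its mean over $Y_m$, and (A3) to the mean. The result is
\begin{equation}\label{eq:Gf}
 \|[\sG]f\|_\eps\le C\|f\|_{H^1(\R^3)}\,.
\end{equation}

For $w\in H^1(\R^3;\C^3)$ with compact support and cell averages $w_m$, we define
\[
 \pi_w:=\sum_m\zeta_m\;w_m\cdot(x-\eta m)\,,\qquad Zw:=w-\nabla\pi_w\,.
\]
The field $Zw$ has the same curl as $w$. Its support lies within distance $C\eta$
of that of $w$.

\begin{lemma}\label{lem:Z}
There hold $\|\pi_w\|_{L^2}\le C\eta\|w\|_{L^2}$, $\|Zw\|_{L^2}\le C\|w\|_{L^2}$, and
\begin{equation}\label{eq:Z}
 \|Zw\|_\eta\le C\|w\|_{H^1}\,,\qquad
 \sum_m\|Zw-[\sG]w_m\|^2_{L^2(\hat Y_m)}\le C\eta^2\|\nabla w\|^2_{L^2}\,.
\end{equation}
Every $u\in H(\curl,\R^3)$ with support in $\cB$ can be written as $u=Zw+\nabla p$,
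where $w,p$ are supported in a fixed ball and
\begin{equation}\label{eq:decomp}
 \|w\|_{H^1}+\|p\|_{H^1}+\|\nabla p\|_\eps\le C\|u\|_\eta\,.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from the definition. Since
$\sum_n\zeta_n\,(x-\eta n)=x-X$,
\[
 f_m:=Zw-[\sG]w_m=w-w_m-\nabla\sum_n\zeta_n\,(w_n-w_m)\cdot(x-\eta n)\,.
\]
By Poincar\'e's inequality,
$\|f_m\|_{L^2(\hat Y_m)}+\eta\|\nabla f_m\|_{L^2(\hat Y_m)}$ is bounded by $C\eta$
times the $L^2$-norm of $\nabla w$ on a cube of $5^3$ cells. This gives the second
part of \eqref{eq:Z}. The first part follows by applying \eqref{eq:A2s} to $f_m$ and
(A3) to $[\sG]w_m$.

For the last claim, let $u=w_0+\nabla p_0$ be the Helmholtz decomposition in
$\R^3$. Then $w_0\in H^1$, $p_0\in L^6$ and $\nabla p_0\in L^2$ are bounded by
$C\|u\|_{H(\curl)}$. With a cut-off function $\theta$ that equals $1$ on $\cB$, we
set $w:=\theta w_0-p_0\nabla\theta$ and $p:=\theta p_0+\pi_w$. The weighted bound
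follows from $\nabla p=u-Zw$.
\end{proof}

\subsection{Sequences without absorption}

Consider a sequence $\eta\to0$ with admissible functions $a$, and a ball
$O\subset\cB$. We call $u^\eta$ a {\em lossless sequence} in $O$ if
$\|u^\eta\|_{\eta,O}$ is bounded, $\int_O\Im\eps_\eta|u^\eta|^2\to0$, and
\[
 \sup\big\{|\fa(u^\eta,v)|\ :\ \|v\|_\eta\le1,\ \supp v\subset O\big\}\to0\,.
\]

\begin{lemma}\label{lem:lossless}
Let $u^\eta$ be a lossless sequence in $O$ with weak limit $E$ in $L^2(O)$. Then
$D:=k^{-2}\curl\curl E$ belongs to $L^2(O)$, and
$|\eps_\eta|\,|u^\eta|^2\to D\cdot\bar E$ in the sense of distributions. With a
constant that does not depend on the sequence,
\begin{equation}\label{eq:cone}
 |E|^2+|D|^2\le C\,D\cdot\bar E\qquad\text{almost everywhere in }O\,.
\end{equation}
\end{lemma}

\begin{proof}
We pass to a subsequence such that $|\eps_\eta||u^\eta|^2\,dx$ converges weakly to a
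measure $\nu$ on $O$. By (A1) and the vanishing absorption,
$\eps_\eta|u^\eta|^2\,dx$ has the same limit. For the same reason, if
$\|v^\eta\|_{\eps,O}$ is bounded, then
\begin{equation}\label{eq:noloss}
 \Big|\int_O\eps_\eta u^\eta\cdot v^\eta\Big|\le M\int_O|u^\eta|\,|v^\eta|+o(1)\,.
\end{equation}
Let $\fhi\in H^1(O;\C^3)$ have compact support. The test-function $Z\fhi$ gives
\[
 \int\curl E\cdot\curl\fhi=k^2\lim\int\eps_\eta u^\eta\cdot Z\fhi\,.
\]
By \eqref{eq:noloss}, the right hand side is bounded by
$C\nu(\supp\fhi)^{1/2}\|\fhi\|_{L^2}$. Hence $D\in L^2(O)$. Using also weak lower
semi-continuity for $E$, we obtain
\begin{equation}\label{eq:nu}
 \int_V|E|^2+|D|^2\le C\nu(V)\qquad\text{for all open }V\subset O\,.
\end{equation}
Furthermore, $Z\fhi-[\sG]\fhi\to0$ in $L^2$ by \eqref{eq:Z}. Therefore
\eqref{eq:noloss} implies
\begin{equation}\label{eq:Dlimit}
 \int_O\eps_\eta u^\eta\cdot v^\eta\to\int_OD\cdot\fhi\quad\text{if }
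 \|v^\eta\|_{\eps,O}\le C\text{ and }\|v^\eta-[\sG]\fhi\|_{L^2(O)}\to0\,.
\end{equation}

It remains to identify $\nu$. Let $\theta\in C^\infty_c(O)$ be real and set
$\theta^\eta:=\theta\circ X$. We apply Lemma \ref{lem:Z} to a cut-off of $u^\eta$
and obtain $u^\eta=Zw^\eta+\nabla p^\eta$ near $\supp\theta$. Along a subsequence,
$w^\eta\to w$ and $p^\eta\to p$, weakly in $H^1$ and strongly in $L^2$. Since
$\nabla\pi_{w^\eta}\rightharpoonup0$, we have $E=w+\nabla p$ near $\supp\theta$. We
write
\[
 \theta^\eta\bar u^\eta=v^\eta+\nabla(\theta^\eta\bar p^\eta)\,,\qquad
 v^\eta:=\theta^\eta Z\bar w^\eta-\bar p^\eta\,[\sG]\,(\nabla\theta)\circ X\,.
\]
By \eqref{eq:Gf} and \eqref{eq:Z}, $\|v^\eta\|_\eps$ is bounded. Hence so is the
weighted norm of the gradient, and the equation gives
$\int\eps_\eta u^\eta\cdot\nabla(\theta^\eta\bar p^\eta)\to0$. The sequence $v^\eta$
satisfies the hypothesis of \eqref{eq:Dlimit} with
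\[
 \fhi=\theta\bar w-\bar p\,\nabla\theta=\theta\bar E-\nabla(\theta\bar p)\,.
\]
Since $\div D=0$, we conclude $\int\theta\,d\nu=\int\theta\,D\cdot\bar E$. Thus
$\nu=D\cdot\bar E\,dx$ for every subsequence, and \eqref{eq:nu} gives
\eqref{eq:cone}.
\end{proof}

\subsection{Derivation of the energy bound}

\begin{proposition}\label{prop:stab}
There exist $\eta_0,C>0$ such that the following holds for $\eta\le\eta_0$. If
$u\in H_{\rm loc}(\curl,\R^3)$ is outgoing and $F:=\fa(u,\cdot)$ is supported in
$\cB_0$, then $\|u\|_{\eta,\cB}\le C\|F\|_*$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence $\eta\to0$, with admissible functions $a$, such that
$\|u^\eta\|_{\eta,\cB}=1$ and $\|F^\eta\|_*\to0$.

\smallskip{\em Step 1: Reduction to compact support.} Let
$\theta\in C^\infty_c(\cB)$ be real and equal to $1$ near $\bar\cB_0$. We test with
$\theta\bar u^\eta$ and take imaginary parts:
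\[
 k^2\int\Im\eps_\eta\,|u^\eta|^2+k\|u^\eta_\infty\|^2_{L^2(S^2)}
 =-\Im F^\eta(\theta\bar u^\eta)\to0\,.
\]
By interior regularity and the Stratton--Chu formula, a subsequence converges in
$C^\infty_{\rm loc}(\R^3\setminus\bar\cB_0)$ to an outgoing solution with zero far
field. This limit vanishes by Rellich's lemma, see \cite{CK}. We may therefore
replace $u^\eta$ by $\theta u^\eta$. We obtain a lossless sequence in $\cB$ with
support in $\supp\theta$, with $\|u^\eta\|_\eta\to1$ and
$\|\fa(u^\eta,\cdot)\|_*\to0$.

Let $E$ be a weak limit and let $D$ be as in Lemma \ref{lem:lossless}. In the
connected set $\R^3\setminus\bar R$, the field $E$ solves $\curl\curl E=k^2E$. It is
analytic there and has bounded support. Hence $E=D=0$ outside $\bar R$.

\smallskip{\em Step 2: Translations.} Let $x_0,\dots,x_N\in R$ be $L^2$-Lebesgue
points of $(E,D)$, and let $c_0,\dots,c_N\in\C$. We choose $z^\eta_i\in\eta\Z^3$
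with $z^\eta_i\to x_i-x_0$. By periodicity,
$\sum_ic_i\,u^\eta(\cdot+z^\eta_i)$ is a lossless sequence in a small ball around
$x_0$. We apply \eqref{eq:cone} to it and average over shrinking balls around $x_0$.
This shows that the vector $\sum_ic_i\,(E,D)(x_i)$ satisfies \eqref{eq:cone}.

Consequently, $(E,D)$ takes almost all its values in a linear subspace of $\C^6$
on which $|E|\le C|D|$. The Fourier transform $(\hat E,\hat D)$ takes values in the
same subspace. Since $k^2D=\curl\curl E$,
\[
 |\hat E(\xi)|\le C|\hat D(\xi)|\le Ck^{-2}|\xi|^2|\hat E(\xi)|\,.
\]
The entire function $\hat E$ thus vanishes near $\xi=0$, and $E=0$.

Lemma \ref{lem:lossless} now gives $\|u^\eta\|_\eps\to0$. Because of
$\fa(u^\eta,\bar u^\eta)\to0$, also $\curl u^\eta\to0$ in $L^2$. This contradicts
$\|u^\eta\|_\eta\to1$.
\end{proof}

The proposition implies uniqueness for the scattering problem. Existence follows
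from the Fredholm alternative, see Appendix \ref{app}. To prove \eqref{eq:bound},
let $\theta\in C^\infty_c(\Omega)$ be equal to $1$ near $\bar R$, and consider
$u=E^\eta-(1-\theta)E^\inc$. Then $\fa(u,\cdot)$ is a bounded smooth function,
supported where $\eps_\eta=1$. Proposition \ref{prop:stab} yields
\eqref{eq:bound}.

\section{Macroscopic equations}\label{sec:macro}

In this section we prove \eqref{eq:error} and \eqref{eq:far}. The effective
solution $U$ exists by Lemmas \ref{lem:cell} and \ref{lem:eff}. Since all fields
are bounded in energy, we may assume that $\delta$ is small. We regard
$\be,\bh,\phi,v,\bh^\circ,\bd^\circ$ as matrices. Their columns, indexed by
$\alpha=1,\dots,6$, belong to the unit vectors of $\C^6$.

\subsection{Construction of approximate solutions}

Let $S$ be the convolution with $c_\delta\delta^{-3}\varrho(\cdot/\delta)$, where
$\varrho$ is a radial mollifier supported in the unit ball. By the mean value
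property of the Helmholtz equation, we can choose $c_\delta=1+O(\delta^2)$ such
that $S$ reproduces vacuum solutions. Then $SU=S(D,B)=U$ at distance more than
$\delta$ from $\bar R$. Near $\del\Omega$ we take this as the definition of $S$.

We use two cut-off functions with gradients bounded by $C/\delta$. The function
$\chi_0$ equals $1$ on $R$ and vanishes at distance $\delta$ or more from $R$. The
function $\chi_1$ vanishes outside $R$ and within distance $20\delta$ of $\del R$.
It equals $1$ at the points of $R$ whose distance from $\del R$ is at least
$21\delta$. We set
\[
 \Phi:=x+\chi_0\,(X-x)\,,\qquad\lambda_m:=(\chi_1SU)(\eta m)\,,\qquad
 \Lambda:=\sum_m\lambda_m\zeta_m\,.
\]
The Jacobian $\Phi'$ is bounded and equals $[\sG]$ in $R$. The amplitude $\Lambda$
is supported in $R_\eta$ and is constant on every core. The pull-backs
$\Phi^*F:=(\Phi')^TF\circ\Phi$ and
$\Phi^\#F:=(\operatorname{cof}\Phi')^TF\circ\Phi$ satisfy
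$\curl\Phi^*F=\Phi^\#\curl F$. We define
\begin{align*}
 \tilde E&:=\Phi^*SE+\nabla\big(\eta[\phi]\Lambda\big)+ik\eta[v]\Lambda\,,&
 \tilde H&:=\Phi^*SH+[\bh^\circ]\Lambda\,,\\
 \tilde B&:=\Phi^\#SB+[\curl v]\Lambda
  +\eta\sum_\alpha\nabla\Lambda_\alpha\wedge[v_\alpha]\,,&
 \tilde D&:=\Phi^\#SD+[\bd^\circ]\Lambda\,.
\end{align*}
Then $\curl\tilde E=ik\tilde B$ and
$\curl\tilde H=-ik\tilde D+\sum_\alpha\nabla\Lambda_\alpha\wedge[\bh^\circ_\alpha]$.
For $u$ with compact support in $\Omega$, it follows that $\fa(\tilde E,u)=\cF(u)$
with
\begin{equation}\label{eq:F}
 \begin{gathered}
 \cF(u):=ik\int(\tilde B-\tilde H)\cdot\curl u
 +k^2\int(\tilde D-\eps_\eta\tilde E)\cdot u+ik\,\cT(u)\,,\\
 \cT(u):=\sum_\alpha\int\big(\nabla\Lambda_\alpha\wedge[\bh^\circ_\alpha]\big)\cdot u\,.
 \end{gathered}
\end{equation}

We call $Y_m$ a boundary cell if $\dist(\eta m,\del R)\le30\delta$. Any other cell is
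called interior if $\eta m\in R$, and exterior otherwise. On exterior cells
$(\tilde E,\tilde H)=(\tilde D,\tilde B)=U$, so $\cF$ is supported near $\bar R$.

For a boundary cell, let $\beta_m^2$ be the mean of $|U|^2$ over the ball with
center $\eta m$ and radius $10\delta$. For an interior cell, let $\beta_m^2$ be the
mean of $|U(x)-U(x')|^2$ over all pairs of points in this ball. For an exterior
cell, let $\beta_m:=0$. Each point lies in at most $C(\delta/\eta)^3$ of the balls.
Therefore \eqref{eq:modulus} gives
\begin{equation}\label{eq:beta}
 \sum_m\eta^3\beta_m^2\le C\delta^{2\gamma}\,.
\end{equation}
Let $g_m:=\eta^{-1}\sum_j|\lambda_m-\lambda_{m-e_j}|$. The usual estimates for
convolutions yield
\begin{equation}\label{eq:gm}
 g_m+\sup_{Y_m}|\nabla\Lambda|\le C\beta_m/\delta\,.
\end{equation}
If $g_m\ne0$, then $\hat Y_m$ lies in $R$, at distance more than $10\delta$ from
$\del R$.

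\begin{lemma}\label{lem:const}
There hold
\begin{align}
 &\int_{Y_m}|\tilde B-\tilde H|^2
 +\frac{|\tilde D-\eps_\eta\tilde E|^2}{|\eps_\eta|}\le C\eta^3\beta_m^2\,,
 \label{eq:const}\\
 &\|\tilde E-E^\app\|_{\eps,\Omega}+\|\tilde H-H^\app\|_{L^2(\Omega)}
 \le C\delta^\gamma\,.\label{eq:tildeapp}
\end{align}
\end{lemma}

\begin{proof}
Let
$r_1:=\eta\sum_\alpha[\phi_\alpha]\nabla\Lambda_\alpha$ and
$r_2:=\eta\sum_\alpha\nabla\Lambda_\alpha\wedge[v_\alpha]$. Since $\nabla\Lambda$
vanishes on the cores, \eqref{eq:rep}, \eqref{eq:cellbounds} and \eqref{eq:gm} give
\[
 \|r_1\|_{\eps,Y_m}+\|r_2\|_{L^2(Y_m)}\le C\eta^{3/2}\beta_m\,.
\]
On a boundary cell, $\Lambda$, $(SU)\circ\Phi$ and $(S(D,B))\circ\Phi$ are bounded by
$C\beta_m$. If the cell lies in $R$, the pull-backs vanish on its core. By (A3) and
the bounds for the cell solutions,
\begin{equation}\label{eq:layer}
 \int_{Y_m}|\eps_\eta||\tilde E|^2+|\tilde H|^2+|\tilde B|^2
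 +|\tilde D|^2/|\eps_\eta|\le C\eta^3\beta_m^2\,.
\end{equation}
On an interior cell, $W:=(SU)\circ X-\Lambda$ satisfies $|W|\le C\beta_m$, and
$S(D,B)=\cM_\eta SU$. Writing $W=(W_E,W_H)$ and $\cM_\eta W=(W_D,W_B)$, we find
\begin{align*}
 \tilde E&=[\be]\Lambda+[\sG]W_E+r_1\,,&\tilde H&=[\bh]\Lambda+[\sG]W_H\,,\\
 \tilde D&=[a\be]\Lambda+[\sT]W_D\,,&\tilde B&=[\bh]\Lambda+[\sT]W_B+r_2\,.
\end{align*}
The leading terms cancel in \eqref{eq:const}. The others are estimated with (A3).

For \eqref{eq:tildeapp}, we use on interior cells that
$|\Lambda-U_m|\le C\beta_m+|(SU-U)_m|$. By \eqref{eq:modulus},
$\|SU-U\|_{L^2(R)}\le C\delta^\gamma$. On boundary cells we use \eqref{eq:layer} and
the fact that the energy of $(E^\app,H^\app)$ in $Y_m$ is at most
$C\int_{Y_m}|U|^2$. Summation with \eqref{eq:beta} and \eqref{eq:modulus} completes
the proof.
\end{proof}

\subsection{The calculation of wire integrals}

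The functional $\cT$ accounts for the charge that accumulates on the wires when
the amplitude varies. Its integrand is not small in $L^2$. We obtain smallness
from the two vanishing averages in \eqref{eq:means}.

\begin{lemma}\label{lem:T}
Let $u=u_1+\nabla p$ in $R$, with $u_1\in L^2(R)$ and $p\in H^1(R)$. For arbitrary
vectors $V_m\in\C^3$,
\begin{equation}\label{eq:T}
 |\cT(u)|\le C\sum_m\eta^{3/2}g_m\Big(\|u_1-[\sG]V_m\|_{L^2(\hat Y_m)}
 +\delta\,\|\nabla p\|_{\eps,\hat Y_m}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We fix $\alpha$ and omit it from the notation. By \eqref{eq:whitney}, $\cT(u_1)$ is a
sum of integrals $\int\omega^j_m\,(e_j\wedge[\bh^\circ])\cdot u_1$, with coefficients
bounded by $g_m$. In each of them we may subtract $[\sG]V_m$ from $u_1$. Indeed, by
\eqref{eq:omega}, \eqref{eq:GT} and \eqref{eq:means},
\[
 \int\omega^j_m\,(e_j\wedge[\bh^\circ])\cdot[\sG]V_m
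 =\eta^3\av{\bh^\circ\cdot\sT(V_m\wedge e_j)}=0\,.
\]
The Cauchy--Schwarz inequality gives the first part of \eqref{eq:T}.

An integration by parts shows
$\cT(\nabla p)=-ik\int p\,\nabla\Lambda\cdot[\bd^\circ]$. This is a sum of integrals
$\int\omega^j_m\,p\,[\bd^\circ\cdot e_j]$, with coefficients bounded by $kg_m$. By
\eqref{eq:omega} and $\av{\sG\bd^\circ}=0$, we may subtract from $p$ its mean
$\hat p_m$ over $\hat Y_m$. Let $Y_n\subset\hat Y_m$, let $p_n$ be the mean over $Y_n$,
and set $Y_n^*:=\eta(n+Y^*)$. Then \eqref{eq:delta}, (A3) and Poincar\'e's inequality
give
\[
 \|p-p_n\|_{\eps,Y^*_n}\le C\delta\|\nabla p\|_{\eps,Y_n}\,,\qquad
 \|p_n-\hat p_m\|_{\eps,Y^*_n}\le C\eta\|\nabla p\|_{L^2(\hat Y_m)}\,.
\]
Since $\omega^j_m$ vanishes on the cores, the second part of \eqref{eq:T} follows
from \eqref{eq:cellbounds}.
\end{proof}

\subsection{Derivation of the error estimates}

\paragraph{The energy norm.}
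After multiplication with a fixed cut-off function, a test-function $u$ of $\cF$
is supported in $\cB$. We write $u=Zw+\nabla p$ as in Lemma \ref{lem:Z} and apply
Lemma \ref{lem:T} with $u_1=Zw$ and $V_m=w_m$. With \eqref{eq:gm} and \eqref{eq:beta}
we obtain
\[
 |\cT(u)|\le C\delta\Big(\sum_m\eta^3g_m^2\Big)^{1/2}\|u\|_\eta
 \le C\delta^\gamma\|u\|_\eta\,.
\]
Together with \eqref{eq:const}, this shows $\|\cF\|_*\le C\delta^\gamma$. The
difference $E^\eta-\tilde E$ extends to an outgoing field with
$\fa(E^\eta-\tilde E,\cdot)=-\cF$. Proposition \ref{prop:stab} yields
\begin{equation}\label{eq:errtilde}
 \|E^\eta-\tilde E\|_{\eta,\cB}\le C\delta^\gamma\,.
\end{equation}
We have $H^\eta-\tilde H=(ik)^{-1}\curl(E^\eta-\tilde E)+\tilde B-\tilde H$. Hence
Lemma \ref{lem:const} implies \eqref{eq:error}.

\paragraph{The far field.}
Let $\del R$ be smooth. By Lemma \ref{lem:eff}, $\gamma=1/2$, $\beta_m\le C$ on
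boundary cells, and $\beta_m\le C\delta$ on interior cells. Therefore
\begin{equation}\label{eq:betaone}
 \sum_m\eta^3\beta_m\le C\delta\,.
\end{equation}
Let $\hat x\perp\xi$ be real unit vectors. We mark with a prime the fields that
belong to the incident plane wave with electric field $\xi e^{-ik\hat x\cdot x}$.
We apply Green's formula on a large ball to $E^\eta-\tilde E$ and $E'^\eta$. The
outgoing part of $E'^\eta$ does not contribute to the boundary integral, and the
plane wave produces the far field \cite{CK}. Thus
\[
 4\pi\,|\xi\cdot(E^\eta_\infty-E_\infty)(\hat x)|=|\cF(E'^\eta)|\,.
\]
By \eqref{eq:errtilde}, $|\cF(E'^\eta-\tilde E')|\le C\delta$. It remains to estimate
$\cF(\tilde E')$.

The proof of Lemma \ref{lem:const} shows $\|\tilde E'\|_{\eta,Y_m}\le C\eta^{3/2}$ on
boundary and interior cells. By \eqref{eq:const} and \eqref{eq:betaone}, the first
two integrals in \eqref{eq:F} are of order $\delta$. For $\cT(\tilde E')$ we use
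Lemma \ref{lem:T} with
\[
 u_1=[\sG]\,(SE')\circ X+ik\eta[v]\Lambda'\,,\qquad p=\eta[\phi]\Lambda'\,,\qquad
 V_m=SE'(\eta m)\,.
\]
If $g_m\ne0$, then $\nabla SE'$ is bounded within distance $9\delta$ of $\hat Y_m$.
Hence the bracket in \eqref{eq:T} is at most $C\eta^{3/2}\delta$. With \eqref{eq:gm}
and \eqref{eq:betaone} we obtain $|\cT(\tilde E')|\le C\delta$. This proves
\eqref{eq:far} and completes the proof of Theorem \ref{thm:main}.

\section{Thin wires and dielectric resonators}\label{sec:wires}

From now on, $a$ is given by \eqref{eq:wiremed}. Conditions (A1) and (A3) hold with
$a_0=1$.

\subsection{Expansion of the effective coefficients}\label{ssec:expansion}

\paragraph{The limit cell problems.}
For $\xi\in\C^3$, let $\Theta^\xi\in H^1_\sharp(Y)$ be equal to $-\xi\cdot y$ in
$\Sigma$ and harmonic outside $\bar\Sigma$. Set $\cE^\xi:=\xi+\nabla\Theta^\xi$. Let
$\vth^\xi_j(y_j)$ be the restriction of $\Theta^\xi$ to $\Gamma^j$, minus its mean
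value $c^\xi_j$ along that line. The matrices $A$ and $Q$ are defined by
\[
 \xi\cdot A\xi':=\av{\cE^\xi\cdot\cE^{\xi'}}\,,\qquad
 \xi\cdot Q\xi':=\sum_{j=1}^3\int_0^1\vth^\xi_j\,\vth^{\xi'}_j\,.
\]
We use the following result of \cite{BBF}, see also \cite[Section 2]{LS}. For each
$\xi\in\C^3$ there is a unique periodic pair $(\cH^\xi,\cJ^\xi)\in H^1\times L^2$ with
\begin{equation}\label{eq:BBF}
 \begin{gathered}
 \curl\cH^\xi=-ik\cJ^\xi\,,\quad\div\cH^\xi=0\quad\text{in }Y\,,\\
 \curl\cJ^\xi=ik\eps_b\cH^\xi\quad\text{in }\Sigma\,,\qquad
 \cJ^\xi=0\quad\text{in }Y\setminus\Sigma\,,
 \end{gathered}
\end{equation}
and with circulation $\xi$. The latter means $\av{\cH^\xi\cdot f}=\xi\cdot\av f$ for
all periodic divergence-free $f\in L^2$ that vanish in $\Sigma$. Every solution of
\eqref{eq:BBF} is of this form. The permeability is given by
$\mu\xi:=\av{\cH^\xi}$.

\paragraph{Capacity functions.}
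Let $\rho_j$ be the distance to $\Gamma^j$. We fix a small $\rho_0$ such that the
cylinders $\{\rho_j\le2\rho_0\}$ are disjoint and meet neither $\bar\Sigma$ nor the
faces parallel to them. Let $N\ge0$ be smooth on $(0,\infty)$ with $N(\rho)=|\log\rho|$
for $\rho\le\rho_0$ and $N(\rho)=0$ for $\rho\ge2\rho_0$. We set
$q_j:=\ell^{-1}N(\max\{\rho_j,r\})$. Then $q_j=1$ on $\Gamma^j_r$, and
\begin{equation}\label{eq:q}
 \begin{gathered}
 \|q_j\|_{L^2}+\|\nabla q_j\|_{L^1}\le\frac C\ell\,,\qquad
 \av{|\nabla q_j|^2}=\frac{2\pi}\ell+O(\ell^{-2})\,,\\
 -\Delta q_j=\frac{2\pi}\ell\,(\nu_j-N_j)\,.
 \end{gathered}
\end{equation}
Here $\nu_j$ is the normalized surface measure of $\del\Gamma^j_r$. The function
$N_j$ is smooth, independent of $r$ and of $y_j$, and has mean $1$.

In two dimensions, the averages of $q$ over the circles of radii $r$ and $\rho_0$
differ by at most $C\ell^{1/2}\|\nabla q\|_{L^2}$. This gives the standard
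inequality for discs
\begin{equation}\label{eq:log}
 \frac1{\pi r^2}\int_{|y|<r}|q|^2\le C\int_{|y|<\rho_0}|q|^2+\ell\,|\nabla q|^2\,.
\end{equation}
Integrating along the wires, we find
\begin{equation}\label{eq:wireform}
 \int_{Y\setminus\Sigma}|a|\,|q|^2\le C\ell\,\|q\|^2_{H^1(Y)}\,.
\end{equation}
Hence (A2) holds when $\eta^2\ell$ is bounded, and $\delta\le C\eta\ell^{1/2}$.
Inserting $q=q_j$ in \eqref{eq:delta} shows $\delta\ge c\,\eta\ell^{1/2}$.

\paragraph{Approximate cell solutions.}
Let $\pi_j$ be the orthogonal projection onto $\Gamma^j$. With
$f_j:=\Theta^\xi-c^\xi_j+\xi\cdot(y-\pi_jy)$ we define
\[
 \bu^\xi_{\rm el}:=(\be^\xi_{\rm el},0)\in\cX_\xi\,,\qquad
 \be^\xi_{\rm el}:=\cE^\xi-\sum_j\nabla(q_jf_j)\,.
\]
The field $\be^\xi_{\rm el}$ is curl-free, vanishes in $\Sigma$, and equals $\xi_je_j$
in $\Gamma^j_r$. Since $f_j=\vth^\xi_j+O(\rho_j)$,
\begin{equation}\label{eq:qf}
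 \big|\nabla(q_jf_j)-\vth^\xi_j\nabla q_j\big|
 \le C|\xi|\,\ell^{-1}(1+|\log\rho_j|)\,.
\end{equation}

For the magnetic problem, choose $v\in H^1_\sharp$ with
$\curl v=\cH^\xi-\sT\mu\xi$ and $\av{\sT v}=0$. The field $\cJ^\xi/\eps_b-ikv$ is
curl-free in $\Sigma$, so it is a gradient $\nabla\psi$ there. We extend $\psi$ to an
element of $H^1_\sharp$ that vanishes near the wires, and set
\[
 \bu^\xi_{\rm mag}:=(\be^\xi_{\rm mag},\cH^\xi)\in\cX_0\,,\qquad
 \be^\xi_{\rm mag}:=\eta\,(ikv+\nabla\psi)\,.
\]
Then $a\be^\xi_{\rm mag}=\cJ^\xi/\eta$ in $\Sigma$, and \eqref{eq:wireform} gives
\begin{equation}\label{eq:magsmall}
 \int_{Y\setminus\Sigma}|a|\,|\be^\xi_{\rm mag}|^2\le C\delta^2|\xi|^2\,.
\end{equation}

\begin{lemma}\label{lem:trial}
Let $\eta^2\ell$ be bounded. The solution $\bu$ of \eqref{eq:cell} satisfies
\[
 \|\bu-\bu^E_{\rm el}-\bu^H_{\rm mag}\|\le C(\ell^{-1}+\delta)|U|\,,
\]
and \eqref{eq:expansion} holds.
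\end{lemma}

\begin{proof}
By the inf-sup condition, it suffices to estimate the residuals. Let $|\xi|\le1$ and
$\bu'\in\cX_0$ with $\|\bu'\|\le1$. As in \eqref{eq:rep}, we write
$\be'=\nabla\phi'+ik\eta v'$ and $\bh'=\sT\av{\bh'}+\curl v'$.

{\em Magnetic residual.} By \eqref{eq:BBF} and the circulation condition,
\[
 \av{\cH^\xi\cdot\bh'}=\xi\cdot\av{\bh'}-ik\av{\cJ^\xi\cdot v'}\,,\qquad
 \eta^{-1}\av{\cJ^\xi\cdot\be'}=ik\av{\cJ^\xi\cdot v'}\,.
\]
With \eqref{eq:magsmall} we obtain
\begin{equation}\label{eq:magres}
 b(\bu^\xi_{\rm mag},\bu')-\xi\cdot\av{\bh'}
 =\int_{Y\setminus\Sigma}a\,\be^\xi_{\rm mag}\cdot\be'=O(\delta)\,.
\end{equation}

{\em Electric residual.} The contribution of $v'$ to $b(\bu^\xi_{\rm el},\bu')$ is
$O(\delta)$ by \eqref{eq:wireform}. Periodicity gives
$\int_{\Gamma^j_r}\del_j\phi'=0$, and hence
$\av{a\be^\xi_{\rm el}\cdot\nabla\phi'}=\av{\be^\xi_{\rm el}\cdot\nabla\phi'}$. The
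functional $\av{\cE^\xi\cdot\nabla\phi'}$ vanishes when $\phi'$ is constant on
$\Sigma$. By an extension argument, it is bounded by
$C\|\nabla\phi'\|_{L^2(\Sigma)}\le C\eta$. In view of \eqref{eq:qf}, it remains to
estimate
\[
 \av{\vth^\xi_j\nabla q_j\cdot\nabla\phi'}
 =\frac{2\pi}\ell\Big(\int\vth^\xi_j\phi'\,d\nu_j-\av{N_j\vth^\xi_j\phi'}\Big)\,.
\]
The last average is bounded. Let $m(y_j)$ be the mean of $\phi'$ over the
cross-section of the wire. By the scale invariant trace inequality on a disc,
$\int\vth^\xi_j\phi'\,d\nu_j$ differs from $\int_0^1\vth^\xi_jm$ by at most
$C\|\nabla\phi'\|_{L^2}$. Since $\vth^\xi_j$ has mean zero,
\[
 \Big|\int_0^1\vth^\xi_j\,m\Big|^2\le C\int_0^1|\del_jm|^2
 \le\frac C{r^2}\int_{\Gamma^j_r}|\del_j\phi'|^2\le C\,.
\]
The residual is therefore $O(\ell^{-1}+\delta)$. This proves the first claim.

{\em The coefficients.} For data $U,U'$ we consider on $\cX_E\times\cX_{E'}$ the
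functional
\[
 I(\bu,\bu'):=b(\bu,\bu')-H\cdot\av{\bh'}-H'\cdot\av\bh\,.
\]
By \eqref{eq:var}, it is stationary at the pair of cell solutions, with value
$D\cdot E'-B\cdot H'$. Inserting the approximate solutions thus changes its value by
$O(\ell^{-2}+\delta^2)$. For two magnetic pairs, \eqref{eq:magres} gives
$-\mu H\cdot H'+O(\delta)$. For an electric and a magnetic pair,
\eqref{eq:magsmall} gives $O(\delta)$. For two electric pairs, we use
$\div\cE^\xi=0$ on $\supp q_j$, \eqref{eq:q} and \eqref{eq:qf} to find
\begin{align*}
 b(\bu^\xi_{\rm el},\bu^{\xi'}_{\rm el})
 &=\xi\cdot A\xi'+(\kappa-\pi r^2)\,\xi\cdot\xi'
  +\sum_j\av{\nabla(q_jf_j)\cdot\nabla(q_jf_j')}\\
 &=\xi\cdot\Big(A+\kappa I+\frac{2\pi}\ell Q\Big)\xi'+O(\ell^{-2})\,.
\end{align*}
Here we used that $\rho_j^{-1}(1+|\log\rho_j|)$ is integrable. This proves
\eqref{eq:expansion}.
\end{proof}

Since $\mathfrak M$ is closed, the lemma implies $\cM_0\in\mathfrak M$. In
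particular, $U^0$ is well defined and $\mu$ is invertible. The field $E^0$ does not
vanish identically in $R$. Otherwise $U^0=0$ in $R$, nothing would be scattered,
and $U^\inc=0$ in $R$.

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{thm:wires}, parts {\rm(i)} and {\rm(ii)}]
The cell solutions satisfy $\av\bh=B$ and, by \eqref{eq:rep},
$\av\be=E+O(\eta|U|)$. Hence \eqref{eq:error} implies, for
$\fhi\in C^1_c(\Omega)$,
\[
 \Big|\int(E^\eta-E)\fhi\Big|+\Big|\int(H^\eta-B)\fhi\Big|
 \le C\delta^\gamma\|\fhi\|_{C^1}\,.
\]
The effective solution depends analytically on the material matrix. By
\eqref{eq:expansion}, $U=U^0+\ell^{-1}U^1+O(\ell^{-2}+\delta)$ in $L^2(\Omega)$, where
$U^1=(E^1,H^1)$ is the outgoing solution of
\[
 \curl E^1=ik\hat\mu H^1\,,\qquad
 \curl H^1=-ik\big(\hat AE^1+\one_R(\kappa E^1+2\pi QE^0)\big)\,.
\]
This proves (i) and the convergence in (ii). If $E^1=0$ in $R$, then $QE^0=0$ in $R$,
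which is impossible for positive definite $Q$.

To show that $Q$ is generically definite, fix $j$ and $\xi\in\R^3$. Suppose that
$\vth^\xi_j=0$ for a set of positions of $\Gamma^j$ of positive measure. By
analyticity, $\del_j\Theta^\xi=0$ in the connected complement of $\bar\Sigma$.
Averaging $\cE^\xi\cdot e_j$ over $Y$ gives $\xi_j=\xi_j(1-|\Sigma|)$, so $\xi_j=0$. The
potential $\xi\cdot y+\Theta^\xi$ is then independent of $y_j$. It vanishes on the
open cylinder over $\Sigma$, and by analyticity $\cE^\xi=0$. Hence $\xi=0$.

Consequently, for every non-trivial subspace of $\R^3$, almost every line in
direction $e_j$ makes the map $\xi\mapsto\vth^\xi_j$ non-zero on that subspace. We
choose the three lines one after the other. Each choice reduces the dimension of
the common kernel, as long as it is positive. By Fubini's theorem, $Q$ is positive
definite for almost every triple.
\end{proof}

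\begin{lemma}\label{lem:trace}
Let $R$ be a ball with normal $n$. For some $j$, the inner trace of $E^0_jn_j$ does
not vanish identically on $\del R$.
\end{lemma}

\begin{proof}
Otherwise $E^0=0$ on $\del R$, since $n_1n_2n_3\ne0$ almost everywhere. Poynting's
identity in $R$ gives $\int_R\Im(\cM_0U^0\cdot\bar U^0)=0$. Because of
$\Im\kappa>0$ and \eqref{eq:class}, this implies $E^0=0$ in $R$, which we have
excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wires}, part {\rm(iii)}]
We choose $j$ and a smooth function $\fhi$ with
$c_*:=\kappa\int_{\del R}E^0_jn_j\fhi\ne0$. Let $t(x)$ be the signed distance to
$\del R$, and let $\chi\in C_c^\infty((-1,1))$ satisfy $\chi(0)=1$. We set
\[
 \theta:=\fhi\,\chi(t/\delta)\,,\qquad\psi:=\theta\,[q_j]\,.
\]
The cells that meet $\supp\theta$ have total volume $O(\delta)$, and
$|\nabla^i\theta|\le C\delta^{-i}$ for $i\le2$. By \eqref{eq:q},
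\begin{equation}\label{eq:psinorm}
 \|\nabla\psi\|^2_\eps\le C\delta\,(\delta^{-2}+\eta^{-2}\ell^{-1})\le C/\delta\,.
\end{equation}
We claim that $\int\eps_\eta E^\app\cdot\nabla\psi\to c_*$. Note that
$\eta/\delta\le C\ell^{-1/2}\to0$, and that $U,\nabla U$ are bounded on both sides of
$\del R$.

The integral outside $R_\eta$ is bounded by
$C\|\nabla\psi\|_{L^1}\le C\delta(\delta^{-1}+\eta^{-1})\ell^{-1}\to0$. In a cell
$Y_m\subset R$, we have $\div(a\be)=0$. Therefore we may replace $\theta$ by
$\theta-\theta(\eta m)$ in the term $\theta\nabla[q_j]$. The sum of these terms is at
most $C\delta\,(\eta/\delta)\,\eta^{-1}\ell^{-1/2}\to0$. For the term
$[q_j]\nabla\theta$, Lemma \ref{lem:trial} and \eqref{eq:magsmall} give
\[
 \av{q_j\,a\be\,U_m}=\kappa\,(E_m\cdot e_j)\,e_j+o(1)
\]
uniformly in $m$. We replace $\nabla\theta$ by its value at $\eta m$ and sum over the
cells. This replacement and the omission of $R\setminus R_\eta$ both cost
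$O(\eta/\delta)$. Thus
\[
 \int\eps_\eta E^\app\cdot\nabla\psi=\kappa\int_RE_j\,\del_j\theta+o(1)
 =\kappa\int_{\del R}E_jn_j\fhi+o(1)\,.
\]
The fields $E$ are bounded in $W^{1,\infty}(R)$ and converge to $E^0$ in $L^2(R)$, hence
uniformly. This proves the claim.

On the other hand, $\int\eps_\eta E^\eta\cdot\nabla\psi=0$. With \eqref{eq:psinorm} we
conclude $|c_*|/2\le C\delta^{-1/2}\|E^\eta-E^\app\|_{\eps,\Omega}$ for small $\eta$.
\end{proof}

\subsection{Critical radii}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
For $L<\infty$, condition (A2) holds, and Theorem \ref{thm:main} provides
\eqref{eq:bound}. For $L=\infty$, the bound is assumed. We pass to subsequences
without mention. The radiation condition carries over to weak limits by the
Stratton--Chu formula.

\smallskip{\em Step 1: The Maxwell system.} We follow \cite{LS}. Let
$\Gamma^j_\eta\subset R_\eta$ be the union of the wires in direction $e_j$. By
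\eqref{eq:bound}, the current $\eps_\eta E^\eta\one_{\Gamma^j_\eta}$ is bounded in
$L^1$. Its $j$-th component converges in the sense of measures to some $P_j$. The
Cauchy--Schwarz inequality gives $|\int P_j\fhi|\le C\|\fhi\|_{L^2(R)}$, so
$P_j\in L^2(R)$.

We test \eqref{eq:Max} with $\eta\fhi(x)w(x/\eta)$ for smooth periodic $w$. The wire
currents disappear in the limit. Hence, in $R$, the two-scale limits of $H^\eta$ and
$\eta\eps_\eta E^\eta[\one_\Sigma]$ solve \eqref{eq:BBF}. The first of them is
$\cH^{H(x)}$ for some vector $H(x)$. The two-scale limit of $E^\eta$ is curl-free,
vanishes in $\Sigma$, and is divergence-free outside $\bar\Sigma$ and the three lines.
Lines have zero capacity, so this limit is $\cE^{E(x)}$. Outside $\bar R$, both limits
are independent of $y$.

The first equation of \eqref{eq:crit1} is the weak limit of the first equation of
\eqref{eq:Max}. For the second we use the test-function $\fhi[\be^\xi_{\rm el}]$ with
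$\fhi\in C^\infty_c(\Omega)$. Since $\be^\xi_{\rm el}\to\cE^\xi$ in $L^2(Y)$, the
circulation condition yields
\[
 \int H\cdot(\nabla\fhi\wedge\xi)=-ik\int\fhi\,(\hat AE+P)\cdot\xi\,.
\]

\smallskip{\em Step 2: The equation along the wires.} We fix $j$ and write $q=q_j$ and
$L_\eta=\eta^2\ell/(2\pi)$. By \eqref{eq:q}, $|\nabla[q]|^2$ has the cell average
$(1+o(1))/L_\eta$. Therefore, in the sense of measures,
\[
 E^\eta\cdot\nabla[q]\to\mathsf c\,,\qquad
 H^\eta\cdot(\nabla[q]\wedge e_j)\to\mathsf m\,,
\]
with $\mathsf c,\mathsf m\in L^2(\Omega)$. Both limits vanish if $L=\infty$.

On the support of $[q]$, let $\fhi^\eta$ be the composition of $\fhi$ with the
projection onto the nearest axis in direction $e_j$. Its gradient is parallel to
$e_j$. We test $\div(\eps_\eta E^\eta)=0$ with $\fhi^\eta[q]$, and the second equation
of \eqref{eq:Max} with $\fhi^\eta[q]e_j$. This gives
\begin{equation}\label{eq:cm}
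 \mathsf c=\del_jP_j\,,\qquad\mathsf m=-ikP_j\qquad\text{in }\Omega\,.
\end{equation}
In particular, $\del_jP_j\in L^2(\R^3)$, and $P=0$ if $L=\infty$.

Now let $L<\infty$ and $\fhi\in C^\infty_c(R)$. Define
$\tilde N:=\ell q/(2\pi)$ outside $\Gamma^j_r$ and
$\tilde N:=(2\ell+1-\rho_j^2/r^2)/(4\pi)$ inside. The field
$g^\eta:=\eta[\nabla\tilde N]\wedge e_j$ is a rescaled version of the test-function in
\cite[Section 3.2]{LS}. Outside the wires it equals $L_\eta\nabla[q]\wedge e_j$. Its
$L^2$-norm inside the wires is $O(\eta)$, and
\[
 \curl g^\eta=\big[(\pi r^2)^{-1}\one_{\Gamma^j_r}-N_j\big]\,e_j\,.
\]
We test the first equation of \eqref{eq:Max} with $\fhi^\eta g^\eta$. Since $N_j$ is
independent of $y_j$, we have $\av{N_j\,\cE^\xi\cdot e_j}=\xi_j$. In the limit,
\[
 \int(\kappa^{-1}P_j-E_j)\,\fhi+L\int\mathsf c\,\del_j\fhi=ikL\int\mathsf m\,\fhi\,.
\]
With \eqref{eq:cm}, this is \eqref{eq:crit2}.

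\smallskip{\em Step 3: Uniqueness and comparison.} Since $R$ is Lipschitz, local
inward translations and mollification approximate $P_j$ and $\del_jP_j$ in $L^2$ by
functions in $C_c^\infty(R)$ and their derivatives. We may thus test \eqref{eq:crit2}
with $\bar P_j$ and obtain
\[
 \Im\int P\cdot\bar E=-\Im(\kappa^{-1})\,\|P\|^2_{L^2}\ge0\,.
\]
For $U^\inc=0$, Poynting's identity shows that $P$ and the far field vanish. Then
$E=0$ in $R$ by \eqref{eq:crit2}, $H=0$ in $R$ by \eqref{eq:crit1}, and both vanish
outside by Rellich's lemma. Hence the limit is unique and the whole sequence
converges.

Finally, let $R$ be a ball and suppose $(E,H)=U^0$. Comparing the two systems gives
$P=\kappa\one_RE^0$. Then $\del_jP_j\in L^2(\R^3)$ forces $E^0_jn_j=0$ on $\del R$ for
every $j$. This contradicts Lemma \ref{lem:trace}.
\end{proof}

\section*{Conclusions}

For periodic combinations of lossy resonators and wires with (A1)--(A3), the
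scattering problem is uniformly stable. A single length $\delta$ controls the error
of the local effective law. In the material of \cite{LS}, this length identifies the
exact range of radii for the negative index law and the exact error in the energy
norm. The capacity of the wires contributes the term $2\pi Q/|\log r|$ to the
permittivity, which is generically the leading correction to the limit model.

Some questions remain open. We have shown that $\delta\to0$ is necessary only for the
wire medium in a ball. For general media we have proved sufficiency. We do not claim
that the far field rate, or the exponent $\gamma$ for Lipschitz scatterers, is optimal.
For $\eta^2|\log r|\to\infty$, the energy bound remains an assumption. Lossless materials
of high contrast are not covered.

\appendix
\section{The effective scattering problem}\label{app}

\begin{lemma}\label{lem:eff}
Let $\cM\in\mathfrak M$ and $\|U^\inc\|_{L^2(\Omega)}\le1$. The scattering problem for
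\eqref{eq:eff} with the matrix $\cM$ has a unique solution, which depends analytically
on $\cM$. With constants that are uniform on $\mathfrak M$, there hold
$\|U\|_{L^2(\Omega)}\le C$ and, for small $t>0$,
\begin{equation}\label{eq:modulus}
 \int_{\{\dist(x,\del R)<t\}}|U|^2+\sup_{|z|\le t}\int_R|U(x+z)-U(x)|^2\,dx
 \le Ct^{2\gamma}\,.
\end{equation}
If $\del R$ is smooth, then $|U|+|\nabla U|\le C$ off $\del R$ in a neighborhood of
$\bar R$, and $\gamma=1/2$.
\end{lemma}

\begin{proof}
{\em Existence.} Let $\Psi_k:=e^{ik|x|}/(4\pi|x|)$. A polarization
$\mathcal P=(\mathcal P_E,\mathcal P_H)\in L^2(R;\C^6)$ generates the outgoing field
\[
 \big((k^2+\nabla\div)\Psi_k*\mathcal P_E+ik\curl\Psi_k*\mathcal P_H\,,\
 (k^2+\nabla\div)\Psi_k*\mathcal P_H-ik\curl\Psi_k*\mathcal P_E\big)\,.
\]
Replacing $\nabla\div\Psi_k$ by $\nabla\div\Psi_0$, we write this field as
$-\Pi\mathcal P+\mathcal K\mathcal P$. Here $\Pi$ is the orthogonal projection onto pairs
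of gradients in $L^2(\R^3;\C^6)$, and $\mathcal K$ maps $L^2(R)$ continuously into
$H^1_{\rm loc}$. The scattering problem is equivalent to
\begin{equation}\label{eq:LS}
 U+\Pi\mathcal P-\mathcal K\mathcal P=U^\inc\quad\text{in }R\,,\qquad
 \mathcal P=(\hat\cM-I)U\,.
\end{equation}
The equation $U+\Pi(\hat\cM-I)U=F$ in $\R^3$ means $(I-\Pi)U=(I-\Pi)F$ and
$\Pi\hat\cM U=\Pi F$. It is uniquely solvable by \eqref{eq:class} and the Lax--Milgram
lemma. Hence \eqref{eq:LS} is Fredholm of index zero in $L^2(R)$. By
\eqref{eq:sector}, the same argument applies to \eqref{eq:Max} for fixed $\eta$.

{\em Uniqueness.} Let $U^\inc=0$. Poynting's identity, \eqref{eq:class} and Rellich's
lemma give $U=0$ outside $\bar R$. Then $U$ solves the system with the constant matrix
$\cM$ in all of $\R^3$. Its Fourier transform satisfies
$k|\cM\hat U|\le|\xi||\hat U|$. Since $\cM$ is invertible, $\hat U$ vanishes near
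$\xi=0$, and $U=0$. The operator in \eqref{eq:LS} is thus invertible. It is affine in
$\cM$, which gives analyticity. The compactness of $\mathfrak M$ gives the uniform bound.

{\em Lipschitz boundary.} We use an interpolation argument as in \cite{Joc}. Let
$\theta\in C^\infty_c(\Omega)$ be equal to $1$ near $\bar R$, and set
$F:=\theta(U^\inc+\mathcal K\mathcal P)\in H^1(\R^3)$. Near $\bar R$ we have
$U=(I-\Pi)F+V$, where $V:=\Pi(F-\mathcal P)$ satisfies, for every $\tau\in\C$,
\[
 V=\Pi(I-\tau\hat\cM)V+\tau\,\Pi\big(F-\hat\cM(I-\Pi)F\big)\,.
\]
For $\tau=\tau_0(1-iC_0)$ with small $\tau_0>0$, the operator $\Pi(I-\tau\hat\cM)$ is a
strict contraction on $L^2$ by \eqref{eq:class}. It is bounded on $H^{1/4}(\R^3)$, since
multiplication by $\one_R$ is. By interpolation, it is a strict contraction on $H^s$ for
some uniform $s\in(0,1/4)$. Hence $U$ is bounded in $H^s$ near $\bar R$. This controls
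the translations in \eqref{eq:modulus}. The embedding $H^s\subset L^{6/(3-2s)}$ and
H\"older's inequality control the first term, with $\gamma=s/3$.

{\em Smooth boundary.} We use the regularity theorem for strongly elliptic transmission
problems with piecewise smooth coefficients \cite[Chapter 4]{McL}: if
$\div(\hat\cM\nabla p)=\div f$ with $p\in H^1$ and $f$ piecewise in $H^n$, then
$\nabla p$ is locally piecewise in $H^n$, with the corresponding estimate. Suppose that
$U$ is piecewise in $H^n$ near $\bar R$. Applied to the Laplacian, the theorem shows that
$F$ is piecewise in $H^{n+1}$. Near $\bar R$ we have $U=F+\nabla p$ with
$\nabla p=-\Pi\mathcal P$, and $\div(\hat\cM U)=0$. A second application shows that $U$
is piecewise in $H^{n+1}$. Three such steps and the Sobolev embedding give the bound on
$U$ and $\nabla U$. This bound implies \eqref{eq:modulus} with $\gamma=1/2$.
\end{proof}

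\end{document}
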